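# Composition operators on holomorphic Lipschitz spaces: beyond the approximation property, and weak compactness

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

All spaces are complex, and $B_X$ is the open unit ball of $X$. Let $\mathcal HL_0(B_X)$ be the algebra of holomorphic Lipschitz functions on $B_X$ vanishing at $0$, normed by the Lipschitz constant $L(f)$. Its predual $\mathcal G_0(B_X)$ is the closed span of the evaluations $\delta(x)$. A *symbol* is a holomorphic Lipschitz map $\phi:B_Y\to B_X$ with $\phi(0)=0$. The operator $C_\phi f=f\circ\phi$ is the adjoint of an operator $\widehat\phi:\mathcal G_0(B_Y)\to\mathcal G_0(B_X)$. We write $\widehat\otimes$ for the projective tensor product, $\mathcal P(^mX)$ for the continuous $m$-homogeneous polynomials, and AP and BAP for the approximation and bounded approximation properties.

### Known results

For a linear multiplicative map $A:\mathcal HL_0(B_X)\to\mathcal HL_0(B_Y)$, consider these statements:

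1. $A$ is a composition operator.
2. $A$ is the adjoint of an operator $\mathcal G_0(B_Y)\to\mathcal G_0(B_X)$.
3. $A$ is continuous for the compact-open topologies.
4. $A$ is continuous for the topologies of pointwise convergence.

Dimant, García-Lirola, Guerrero-Viu and Procházka [DGGP, Theorem 3.12] proved that (1)⇒(3)⇒(2) and (1)⇒(4)⇒(2) always hold, and that all four statements are equivalent if $X$ has the BAP. They described the invertible $C_\phi$ when $Y$ has the BAP [DGGP, Corollary 3.16]. Carando's analogous theorem for $\mathcal H^\infty$ also assumes the BAP [C]. For the algebra of all holomorphic functions, Isidro [I] identified the continuous characters under the AP.

The other main result of [DGGP], Theorem 4.11, concerns compactness. For finite-dimensional $X$ and $Y$, it shows that $C_\phi$ is compact if and only if it fixes no copy of $\ell_\infty$, if and only if $\|\phi\|_\infty<1$. Bayart, Lemay and Petitjean [BLP] then characterized compactness for all $X,Y$: it means that $\|\phi\|_\infty<1$ and the difference quotients of $\phi$ form a relatively compact set. They also characterized weak compactness when $X=\ell_p$, $1\le p<\infty$.

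### New results

Say that $X$ has property **(TS)**, for tensor separation, if for every $m$ the functionals $x_1^*\otimes\dots\otimes x_m^*$ separate the points of $X^{\widehat\otimes m}$.

By Grothendieck's criterion [Ry, Chapter 4], if $X$ has the AP then the functionals $x^*\otimes\psi$, $\psi\in E^*$, separate the points of $X\widehat\otimes E$ for every Banach space $E$. By induction, BAP ⇒ AP ⇒ (TS).

**Theorem A.** Let $X,Y$ be Banach spaces.

- (a) If $X$ has (TS), then (1)–(4) are equivalent.
- (b) With no hypothesis on the spaces, (1)⇔(4), and $C_\phi$ is bijective if and only if $\phi$ is the restriction of a surjective linear isometry.

The next theorem shows that (TS) is strictly weaker than the AP, and that the hypothesis in (a) cannot be dropped.

**Theorem B.**

- (a) There is a separable Banach space that has (TS) and fails the AP.
- (b) There is a separable uniformly convex space $X$ such that, for every $Y\ne\{0\}$, some linear multiplicative map satisfies (2) but not (1).

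The last theorem characterizes weak compactness for arbitrary spaces. Write $\operatorname{sym}$ for symmetrization and put
$$K_m=\{\operatorname{sym}(\phi(y)^{\otimes(m-1)}\otimes d\phi(y)v):y,v\in B_Y\}\subset X^{\widehat\otimes m}.$$
In particular, $K_1=d\phi(B_Y)(B_Y)$.

**Theorem C.** Let $X,Y$ be arbitrary Banach spaces and $\phi$ a symbol.

- (a) If $\|\phi\|_\infty=1$, then $C_\phi$ fixes a copy of $\ell_\infty$.
- (b) Let $\mathcal I$ be a closed operator ideal that does not contain the identity of $\ell_\infty$. Then $C_\phi\in\mathcal I$ if and only if $\|\phi\|_\infty<1$ and $C_\phi|_{\mathcal P(^mX)}\in\mathcal I$ for all $m$. In particular, $C_\phi$ is weakly compact if and only if $\|\phi\|_\infty<1$ and every $K_m$ is relatively weakly compact.
- (c) If $X$ has the Dunford–Pettis property, then $C_\phi$ is weakly compact if and only if $\|\phi\|_\infty<1$ and $K_1$ is relatively weakly compact.
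- (d) If $X$ has nontrivial type, then $C_\phi$ fixes no copy of $\ell_\infty$ if and only if $\overline{\phi(B_Y)}$ is a compact subset of $B_X$. It is weakly compact if and only if, in addition, $K_1$ is relatively weakly compact.

Parts (c) and (d) extend the weak compactness criteria of [BLP] from $\ell_1$ to all Dunford–Pettis spaces, and from $\ell_p$ ($1<p<\infty$) to all spaces of nontrivial type. Example 7 answers the question in [DGGP, Remark 4.21] negatively.

I do not claim that (TS) is necessary in Theorem A(a), and I do not decide whether (3)⇒(1) holds for every $X$.

## 2. Proof of Theorem A

We use these facts from [DGGP, Proposition 2.1, Lemma 2.3, Corollary 3.9].

- Every Banach-valued holomorphic Lipschitz map on $B_X$ vanishing at $0$ linearizes through $\mathcal G_0(B_X)$.
- On bounded subsets of $\mathcal HL_0(B_X)$, the weak\*, compact-open and pointwise topologies agree.
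- $\delta(x)\in\mathcal G_0(B_X)$ whenever $\|x\|\le1$.
- Multiplicative functionals have norm at most $1$.

The Fejér means of the Taylor series of $f$ have norm at most $L(f)$ and converge pointwise to $f$. Hence the polynomials vanishing at $0$ are weak\*-dense.

Let $R_m:\mathcal G_0(B_X)\to X^{\widehat\otimes m}$ linearize $x\mapsto x^{\otimes m}$. Suppose that $A=T^*$ is multiplicative, and set $\phi=R_1\circ T\circ\delta$. This map is holomorphic and Lipschitz, and $\phi(0)=0$. Each $\mu_y=T\delta(y)$ is multiplicative, so $\|\phi(y)\|\le1$. By the Schwarz lemma, $\phi$ is a symbol. By construction,
$$Ax^*=x^*\circ\phi\qquad(x^*\in X^*).\tag{2.1}$$

Since $\mu_y$ is multiplicative, the tensor
$$u_m=R_m\mu_y-\phi(y)^{\otimes m}$$
is annihilated by every $x_1^*\otimes\dots\otimes x_m^*$. If $X$ has (TS), then $u_m=0$. If instead (4) holds, then $\mu_y$ is a finite combination of evaluations. In that case $u_m$ is an algebraic tensor, and again $u_m=0$.

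In both cases $\mu_y$ and $\delta(\phi(y))$ agree on polynomials, so they are equal. Thus $A=C_\phi$. Together with the known implications, this proves (a) and (1)⇔(4).

Now let $C_\phi$ be bijective. Its inverse is multiplicative and is the adjoint of $\widehat\phi^{-1}$. By (2.1), there is a symbol $\psi:B_X\to B_Y$ with $C_\phi^{-1}y^*=y^*\circ\psi$ for all $y^*\in Y^*$. Applying $C_\phi$ gives $\psi\circ\phi=\mathrm{id}$, so $C_\phi C_\psi=I$. Therefore $C_\psi=C_\phi^{-1}$, and $\phi\circ\psi=\mathrm{id}$.

By Cartan's theorem, a biholomorphism between unit balls that fixes $0$ is the restriction of a surjective linear isometry. The converse is clear. ∎

## 3. Systems of characters

Both examples in Theorem B use a variant of Davie's construction [D]. The symbol $\mathbb E$ over a finite set denotes the uniform average.

**Lemma 1.**

- (i) If $G$ is a finite abelian group and $1\le n\le|G|$, there are distinct characters $\sigma_1,\dots,\sigma_n$ with $|\mathbb E_j\sigma_j(g)|\le2\sqrt{\log(8|G|)/n}$ for all $g\neq0$.
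- (ii) Given $M$ vectors $a\in\overline{\mathbb D}^n$, there are signs $\epsilon_j$ with $|\mathbb E_j\epsilon_ja_j|\le2\sqrt{\log(8M)/n}$ for all of them.

*Proof.* Choose the characters, or the signs, at random. Hoeffding's inequality, which also holds for sampling without replacement, bounds the probability that one given average exceeds $t$ in modulus by $4e^{-nt^2/4}$. Take a union bound. ∎

Let $(n_k)_{k\ge0}$ be nondecreasing positive integers, and let $(V_k)_{k\ge1}$ be nonempty finite sets of nondecreasing size. Let $G_k$ be the cyclic group of order $n_k+|V_{k+1}|n_{k+1}$, with uniform probability. Put
$$\eta_k=4\sqrt{\log(8|G_k|^3)/n_k}.$$
By Lemma 1, we can list all the characters of $G_k$, without repetition, as
$$\sigma_{k,j}\ (j\le n_k),\qquad\tau_{k,v,j}\ (v\in V_{k+1},\ j\le n_{k+1}),$$
and choose signs $\epsilon_{k,j}$, so that for all $g,g',v$,
$$|\mathbb E_j\sigma_{k,j}(g)-\mathbb E_{v,j}\tau_{k,v,j}(g)|\le\eta_k,\tag{3.1}$$
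$$|\mathbb E_j\,\epsilon_{k,j}\tau_{k-1,v,j}(g)\sigma_{k,j}(g')|\le\eta_k\qquad(k\ge1).\tag{3.2}$$
For (3.1), note that both averages equal $1$ at $g=0$, and that the sum of all the characters vanishes elsewhere. Replacing $g$ or $g'$ by its negative gives the same bounds with conjugated characters.

## 4. Proof of Theorem B(b)

We take limits of Gaussian means, in the spirit of Paul Lévy's means in infinite dimensions. The use of the duality polynomial on $E\oplus E^*$ to exploit failure of the AP is a known device; compare [ACG].

**The space.** In Section 3, take $n_k=2^k$ and let each $V_k$ be a point, omitted from the notation. Then $|G_k|=3\cdot2^k$ and $\eta_k=O(\sqrt k\,2^{-k/2})$.

In $(\sum_kL_4(G_k))_{\ell_4}$, let $E$ be the closed span of the vectors
$$e_{k,j}=\tau_{k-1,j}\oplus\epsilon_{k,j}\sigma_{k,j}\in L_4(G_{k-1})\oplus L_4(G_k)\qquad(k\ge1,\ j\le2^k).$$
The biorthogonal functionals have two expressions on $E$:
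$$e^*_{k,j}(e)=\int_{G_{k-1}}e\,\overline{\tau_{k-1,j}}=\epsilon_{k,j}\int_{G_k}e\,\overline{\sigma_{k,j}}.$$
The space $X=E\oplus_2E^*$ is separable and uniformly convex.

Put $t_k=\mathbb E_j\,e_{k,j}\otimes e_{k,j}^*$. Expressing the functionals as integrals over $G_k$ gives $t_k-t_{k+1}=\mathbb E_{g\in G_k}\,y_g\otimes\mathrm{ev}_g$, where
$$y_g=\mathbb E_j\,\epsilon_{k,j}\overline{\sigma_{k,j}(g)}\,e_{k,j}-\mathbb E_j\,\overline{\tau_{k,j}(g)}\,e_{k+1,j}\in E.$$
The function $y_g$ is supported on three of the groups. By (3.1) and (3.2), it is bounded by $\eta_k+\eta_{k+1}$. Also $\|\mathrm{ev}_g\|\le|G_k|^{1/4}$. Hence $\|t_k-t_{k+1}\|=O(\sqrt k\,2^{-k/4})$, and $(t_k)$ converges in $E\widehat\otimes E^*$.

**A character on the polynomials.** Let $\gamma_j$ be independent standard complex Gaussians, and set
$$\xi_k=J_k\gamma=2^{-k/2}\sum_{j\le2^k}(\gamma_je_{k,j},\ \overline{\gamma_j}e^*_{k,j})\in X.$$
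Orthogonality of characters gives
$$\Big\|\sum_j a_je_{k,j}\Big\|\le2|G_k|^{1/4}\|a\|_2,\qquad\Big\|\sum_j a_je^*_{k,j}\Big\|\le\|a\|_2.$$
So the real-linear map $J_k$ has norm $O(2^{-k/4})$. The norm of the first component of $\xi_k$ has fourth moment $4$, and therefore $\mathbb E\|\xi_k\|^2\le3$. By Gaussian concentration,
$$(\mathbb E\|\xi_k\|^m)^{1/m}\le\sqrt3+C\sqrt m\,\|J_k\|.\tag{4.1}$$

For a polynomial $P$, let $\Lambda_k(P)=\mathbb EP(\xi_k)$. This vanishes on homogeneous polynomials of odd degree. The tensor $c_k=\mathbb E\,\xi_k\otimes\xi_k$ is $t_k$ plus its transpose, so it converges in $X\widehat\otimes X$. If $P\in\mathcal P(^{2m}X)$ has symmetric multilinear form $\check P$, Wick's formula gives
$$\Lambda_k(P)=(2m-1)!!\,\langle\check P,c_k^{\otimes m}\rangle.$$
Thus $\Lambda_k$ converges to a functional $\Lambda$, and the convergence is *in norm* in each $\mathcal P(^mX)^*$. By (4.1),
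$$|\Lambda(P)|\le2^m\sup_{B_X}|P|\qquad(P\in\mathcal P(^mX)).\tag{4.2}$$

The Gaussian Poincaré inequality and (4.1) give, for every polynomial $P$,
$$\operatorname{Var}P(\xi_k)\le C\|J_k\|^2\,\mathbb E\|dP(\xi_k)\|^2\longrightarrow0.$$
By Cauchy–Schwarz, $\Lambda$ is multiplicative. It vanishes on $X^*$. For $Q(e,e^*)=e^*(e)$ we have $Q(\xi_k)=2^{-k}\sum_j|\gamma_j|^2$, so $\Lambda(Q)=1$.

**The homomorphism.** Let $\Pi_mf$ be the $m$-homogeneous Taylor term of $f$ at $0$, and put $\mu_m(f)=\Lambda(\Pi_mf)$. By (4.2) and Cauchy's inequality,
$$|\mu_m(f)|\le2^m\|f\|_\infty\le2^mL(f).$$
The functional $\Lambda_k\circ\Pi_m$ is a finite combination of Taylor coefficients of the restriction of $f$ to a finite-dimensional subspace. It therefore belongs to $\mathcal G_0(B_X)$, and so does the norm limit $\mu_m$.

Fix $y^*\in Y^*$ of norm one and define
$$Af=\sum_{m\ge1}4^{-m}\mu_m(f)\,(y^*)^m.$$
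Since $L((y^*)^m)\le m$, this is a norm-convergent series of adjoint operators, so $A$ satisfies (2). It is multiplicative because $\mu_m(fg)=\sum_{0<i<m}\mu_i(f)\mu_{m-i}(g)$.

A composition operator vanishing on $X^*$ has symbol $0$ and is therefore zero. But $A$ vanishes on $X^*$, while $AQ=(y^*)^2/16\ne0$. ∎

## 5. Proof of Theorem B(a)

The space will be a quotient of $\ell_1$ by a copy of $\ell_1$. The construction was suggested by Bourgain's uncomplemented copy of $\ell_1$ in $\ell_1$ [B]. For related quotients of $\ell_p$ failing the AP, see [Q].

By an *$\ell_1$-space* we mean a weighted $\ell_1$ space over a finite or countable set. We use three standard facts [Ry, Chapter 2].

- For an $\ell_1$-space $N$, the product $N\widehat\otimes E$ is the space $N(E)$ of summable $E$-valued functions.
- Projective tensor products distribute over $\ell_1$-sums.
- $(N/Z)\widehat\otimes E=(N\widehat\otimes E)/\overline{Z\otimes E}$ isometrically, for a closed subspace $Z\subset N$.

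An operator tensored with an identity keeps its name.

### 5.1. A sequence of expanders

Put $\ell_\alpha=2^{(\alpha+3)^2}$ for $\alpha\ge0$, and $V_\alpha=\mathbb F_2^{\ell_\alpha}$ for $\alpha\ge1$. Apply Lemma 1(i) to the dual group of $V_\alpha$. We obtain $S_\alpha\subset V_\alpha$ with $|S_\alpha|=2^{\ell_\alpha/2^{\alpha+1}}$ such that the operator $T_\alpha z(v)=\mathbb E_{s\in S_\alpha}z(v+s)$ satisfies
$$\|T_\alpha-\mathbb E\|_{L_2\to L_2}\le\lambda_\alpha:=2\sqrt{\ell_\alpha/|S_\alpha|}.$$
Define
$$d_\alpha:L_1(V_\alpha)\to M_\alpha:=L_1(V_\alpha\times S_\alpha)\oplus_1\mathbb C,\qquad d_\alpha z=\big(z(v+s)-z(v),\ \mathbb Ez\big).$$
Then $\|d_\alpha\|\le3$. Let $\Gamma_\alpha$ be the quotient of $M_\alpha$ by the range of $d_\alpha$. For a finite set $I$ of positive integers, let $\Gamma_I=\widehat\bigotimes_{\beta\in I}\Gamma_\beta$, with $\Gamma_\emptyset=\mathbb C$.

Put $s_\alpha=\prod_{1\le\beta<\alpha}\dim M_\beta$. We have
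$$s_\alpha\le2^{4\ell_{\alpha-1}},\qquad|S_\alpha|\ge2^{32\ell_{\alpha-1}},\qquad\ell_\alpha\le\ell_{\alpha-1}^2.$$
Consequently $s_\alpha\lambda_\alpha\le1/2$.

For a Banach space $E$, let $c(\alpha,E)$ be the least $c$ such that $\|z\|\le c\|d_\alpha z\|$ for all $z\in L_1(V_\alpha;E)$. For an $\ell_1$-sum, this constant is the supremum of the constants of the summands.

**Lemma 2.** If $\dim E\le s_\alpha$, then $c(\alpha,E)\le10$.

*Proof.* For real $g$ on $V_\alpha$,
$$\mathbb E_{v,v'}|g(v)-g(v')|\le2\,\mathbb E_{v,s}|g(v+s)-g(v)|.$$
For indicator functions this follows from $\lambda_\alpha\le1/2$. The general case follows by integrating over level sets.

Let $\rho=\mathbb E\|z(v)\|$ and $\theta=\mathbb E\|z(v+s)-z(v)\|$. Apply the inequality to $g(v)=\|z(v)\|$ and rescale $z$ pointwise. This gives $z'$ of constant norm $\rho$ with $\|z-z'\|\le2\theta$. Expanding $z'$ in an Auerbach basis of $E$ gives $\|(T_\alpha-\mathbb E)z'\|\le s_\alpha\lambda_\alpha\rho\le\rho/2$. Therefore
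$$\rho\le\|z-T_\alpha z\|+\|(T_\alpha-\mathbb E)z\|+\|\mathbb Ez\|\le\theta+4\theta+\rho/2+\|\mathbb Ez\|.\qquad∎$$

**Lemma 3.** If $\alpha\notin I$, then $c(\alpha,\Gamma_I)\le10\cdot31^{|I|}$.

*Proof.* We use induction on $|I|$. If every element of $I$ is smaller than $\alpha$, apply Lemma 2. Otherwise let $\beta=\max I>\alpha$ and $E=\Gamma_{I\setminus\{\beta\}}$.

Take an element of $L_1(V_\alpha;\Gamma_I)$ whose image under $d_\alpha$ has norm less than $1$. Represent it by $z\in L_1(V_\alpha)\widehat\otimes M_\beta\widehat\otimes E$. Then
$$d_\alpha z=d_\beta y+r,\qquad y\in M_\alpha\widehat\otimes L_1(V_\beta)\widehat\otimes E,\quad\|r\|<1.$$
Pass to the quotient $\Gamma_\alpha$ in the first factor. There the class of $d_\beta y$ has norm less than $1$. Since $\dim(\Gamma_\alpha\otimes E)\le s_\beta$, Lemma 2 gives $y=d_\alpha x+r'$ with $\|r'\|<10$.

Now $d_\alpha(z-d_\beta x)=d_\beta r'+r$ has norm less than $31$. As $M_\beta$ is an $\ell_1$-space, $\|z-d_\beta x\|\le31\,c(\alpha,E)$. Finally, $z-d_\beta x$ represents the original element. ∎

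Let $|v|$ be the word length of $v$ with respect to $S_\alpha$, and put $\chi_\alpha(v)=(1-2^{-\alpha}|v|)_+$. Its support has at most $|S_\alpha|^{2^\alpha}=|V_\alpha|^{1/2}$ points. Hence
$$\chi_\alpha(0)=1,\qquad|\chi_\alpha(v+s)-\chi_\alpha(v)|\le2^{-\alpha}\ \ (s\in S_\alpha),\qquad\mathbb E\chi_\alpha\le2^{-\alpha}.\tag{5.1}$$

### 5.2. The space

Apply Section 3 with these sets $V_k$ and with $n_k=2^{k^3}$. Since $\log|G_k|=O(2^{(k+4)^2})$, we have $\sum_k\eta_k<\infty$.

Let $W_k=V_1\times\dots\times V_k$, with $W_0$ a point. These sets are the levels of a rooted tree. Place a copy of the probability space $G_k$ at each node of $W_k$. Let $N^0$ be the $L_1$ space of the disjoint union of all these copies.

For $k\ge1$, $w\in W_{k-1}$, $v\in V_k$ and $j\le n_k$, define $h_{w,v,j}\in N^0$ and $f_{w,v,j}\in(N^0)^*=L_\infty$ by the following table. Both vanish at all other nodes.

| | at the node $w$ | at the node $(w,v)$ |
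|---|---|---|
| $h_{w,v,j}$ | $\tau_{k-1,v,j}$ | $\epsilon_{k,j}\sigma_{k,j}$ |
| $f_{w,v,j}$ | $\overline{\tau_{k-1,v,j}}$ | $-\epsilon_{k,j}\overline{\sigma_{k,j}}$ |

Every $f$ annihilates every $h$. For equal indices the pairing is $1-1$, and for different indices it vanishes by orthogonality. Let $F\subset L_\infty$ be the closed span of the functions $f_{w,v,j}$.

For $k\geq1$, let
$$Z_k=L_1\big(W_{k-1}\times V_k\times\{1,\dots,n_k\}\times\{\pm1\}^{W_{k-1}}\big),$$
with uniform probability. Define $\pi_k:Z_k\to N^0$, of norm at most $2$, by
$$\pi_kz=\mathbb E_{w,v,j,\omega}\,z(w,v,j,\omega)\,\omega_w\,h_{w,v,j}.$$
For $1\le\alpha<k$, let $d_\alpha$ act on $Z_k$ in the coordinate $w_\alpha$ of $w$. Call its target $\ell_1$-space $N_{k,\alpha}$. Also put $N_{k,0}=Z_k$, and let $d_0$ be the identity. Set
$$Z=\Big(\sum_{k\ge1}Z_k\Big)_{\ell_1},\qquad N=N^0\oplus_1\Big(\sum_{0\le\alpha<k}N_{k,\alpha}\Big)_{\ell_1},$$
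$$D:Z\to N,\qquad Dz=\Big(\sum_k\pi_kz_k,\ (2^{\alpha-k}d_\alpha z_k)_{0\le\alpha<k}\Big).$$
We have $\|D\|\le5$. The coordinates $\alpha=k-1$ and Lemma 2 show that $D$ is bounded below. Our space is
$$X=N/DZ.$$

### 5.3. $X$ fails the AP

Let $a_k=\mathbb E_{w,v,j}\,h_{w,v,j}\otimes f_{w,v,j}$, where $w\in W_{k-1}$. This is an $F$-valued function supported on levels $k-1$ and $k$. Let $a=\sum_ka_k$, summed pointwise.

Take a point $x$ given by $g\in G_k$ at the node $u=(w,v)\in W_k$, with $k\ge1$. Then
$$|W_k|\,a(x)=\mathbb E_j\,\epsilon_{k,j}\sigma_{k,j}(g)f_{w,v,j}+\mathbb E_{v',j}\,\tau_{k,v',j}(g)f_{u,v',j}.$$
At a point $g'$ of the same node $u$, the right side equals
$$\mathbb E_{v',j}\tau_{k,v',j}(g-g')-\mathbb E_j\sigma_{k,j}(g-g').$$
This is bounded by $\eta_k$ and vanishes for $g'=g$. At the parent and the children of $u$, (3.2) gives the bounds $\eta_k$ and $\eta_{k+1}$. At all other nodes it is zero.

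Level $k$ has total measure $|W_k|$, so $a\in N^0(F)$. At the root, $a(x)(x)=1$. Therefore
$$\int a(x)(x)\,dx=1.\tag{5.2}$$

On $W_{k-1}$, put $\chi(w)=\prod_{1\le\alpha<k}\chi_\alpha(w_\alpha)$. Define $b_k\in Z_k(F)$ by
$$b_k(w,v,j,\omega)=\sum_{w'\in W_{k-1}}\chi(w-w')\,\omega_{w'}f_{w',v,j}.$$
Averaging over $\omega$ gives $\pi_kb_k=a_k$.

For fixed $v,j$, the functions $f_{w',v,j}$ have disjoint supports and norm one. Thus $\|\sum_{w'}c_{w'}f_{w',v,j}\|=\max|c_{w'}|$, and (5.1) yields
$$\|d_\alpha b_k\|\le2^{1-\alpha}\qquad(0\le\alpha<k).\tag{5.3}$$
For $\psi\in F^*$, the same fact gives $\sum_{w'}|\psi(f_{w',v,j})|\le\|\psi\|$. Hence
$$\|\psi\circ b_k\|_{Z_k}\le\|\psi\|\,\mathbb E\chi\le2^{1-k}\|\psi\|.\tag{5.4}$$

By (5.3) and $\sum_kk2^{1-k}<\infty$, the element
$$y=\big(a,\ (2^{\alpha-k}d_\alpha b_k)_{0\le\alpha<k}\big)$$
belongs to $N(F)$. By (5.4), $\psi\circ y=D((\psi\circ b_k)_k)\in DZ$ for every $\psi\in F^*$. So the image $\bar y\in X\widehat\otimes F$ is annihilated by every $x^*\otimes\psi$.

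Consider the bilinear form on $N\times F$ that pairs $F$ with the $N^0$ coordinate. It vanishes on $DZ\times F$, because $F$ annihilates every $h_{w,v,j}$. It therefore descends to $X\times F$, and by (5.2) it takes the value $1$ on $\bar y$. Thus $\bar y\neq0$. By Grothendieck's criterion, $X$ fails the AP.

### 5.4. $X$ has (TS)

Fix $m\ge2$. For $1\le i\le m$, let $I_i$ be the set of positive integers congruent to $i$ modulo $m$. Let $\alpha_i(k)$ be the largest element of $I_i\cup\{0\}$ that is smaller than $k$. Then $k-\alpha_i(k)\le m$.

Split $N=N_i\oplus_1N_i'$, where $N_i$ consists of the coordinates $(k,\alpha_i(k))$, $k\geq1$. Write $D=(D_i,D_i')$ accordingly.

Call a Banach space $E$ *$i$-good* if $D_i:Z(E)\to N_i(E)$ is bounded below. This property is preserved by isomorphisms and passes from $E$ to $\ell_1(E)$. The weights in $D_i$ are at least $2^{-m}$, so $E$ is $i$-good whenever $\sup_{\alpha\in I_i}c(\alpha,E)<\infty$.

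The space $Q_i=N_i/D_iZ$ is an $\ell_1$-sum of copies of the spaces $\Gamma_\alpha$, $\alpha\in I_i$. For $J\subset\{1,\dots,m\}$, put $Q_J=\widehat\bigotimes_{j\in J}Q_j$.

**Step 1. If $i\notin J$, then $Q_J$ is $i$-good.**

The space $Q_J$ is an $\ell_1$-sum of spaces $\Gamma_I$ with $|I|=|J|$ and $I\cap I_i=\emptyset$. Apply Lemma 3.

**Step 2. If a closed subspace $E_0\subset E$ and the quotient $E/E_0$ are $i$-good, so is $E$.**

Let $c_0$ and $c_1$ be the respective constants, and suppose $\|D_iz\|<1$. Goodness of the quotient gives $z=z_0+z_1$, with $z_0\in Z(E_0)$ and $\|z_1\|<c_1$. Then $\|z_0\|\le c_0\|D_iz_0\|\le c_0(1+c_1\|D_i\|)$.

**Step 3. If $E$ is $j$-good, there is an exact sequence of Banach spaces**
$$0\to N_j'(E)\to X\widehat\otimes E\to Q_j\widehat\otimes E\to0.$$

Both $D$ and $D_j$ are bounded below on $Z(E)$. So the last two spaces are $N(E)/D(Z(E))$ and $N_j(E)/D_j(Z(E))$, and the coordinate projection induces a surjection between them. Since $(D_jz,y')$ is congruent to $(0,y'-D_j'z)$, its kernel is the image of $N_j'(E)$. The first map is injective because $D_j$ is injective on $Z(E)$.

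**Step 4. If $i\notin J$ and $r+|J|\le m-1$, then $X^{\widehat\otimes r}\widehat\otimes Q_J$ is $i$-good.**

We use induction on $r$. The case $r=0$ is Step 1. For $r\ge1$, choose $j\notin J\cup\{i\}$ and put $E=X^{\widehat\otimes(r-1)}\widehat\otimes Q_J$. By induction, $E$ is both $i$-good and $j$-good, and $Q_j\widehat\otimes E$ is $i$-good. Steps 3 and 2 show that $X\widehat\otimes E$ is $i$-good.

**Step 5. Separation.**

By Step 4, $E=X^{\widehat\otimes(m-1)}$ is $1$-good. Assume inductively that products of functionals separate the points of $E$. Let $u\in X\widehat\otimes E$ be annihilated by all $x_1^*\otimes\dots\otimes x_m^*$. Then $(x^*\otimes\mathrm{id})u=0$ for every $x^*$, and so $(\mathrm{id}\otimes\psi)u=0$ for every $\psi\in E^*$.

Lift $u$ to $y\in N(E)$. Then $\psi\circ y\in DZ$ for every $\psi$. Each $Z_k$ is finite-dimensional, so the $(k,\alpha_1(k))$ coordinate of $y$ equals $2^{\alpha_1(k)-k}d_{\alpha_1(k)}z_k$ for some $z_k\in Z_k(E)$. Goodness, applied to finite truncations, gives $z=(z_k)\in Z(E)$.

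For every $\psi$, the vector $\psi\circ(y-Dz)$ lies in $DZ$ and has zero $N_1$ component. Since $D_1$ is injective, this vector is zero. Hence $y=Dz$ and $u=0$. Induction on $m$ proves (TS). ∎

## 6. Proof of Theorem C

We use a theorem of Rosenthal [Ro]: an operator $U$ on $\ell_\infty$ with $\inf_j\|Ue_j\|>0$ is an isomorphism on $\ell_\infty(M)$ for some infinite $M\subset\mathbb N$.

**Lemma 4.** For $0<t<1$ there are functions $f_t,H_t$, holomorphic near $\overline{\mathbb D}$, with the following properties on $\overline{\mathbb D}$:

- $|f_t'|+|H_t|\le1$, $|f_t|\le2t$ and $f_t(1)=0$;
- $|f_t(z)|\ge t/6$ whenever $|1-z|=t$;
- $H_t\to1$ pointwise as $t\to0$.

*Proof.* Put $s=(1-z)/(1-z+t)$ and $b=2s-1$. Since $\operatorname{Re}(1-z)\ge0$, we have $|b|\le1$ and $|s|\le1$. Define
$$f_t=\tfrac43ts^3,\qquad H_t=\tfrac14(1+b^2)^2.$$
From $s'=-(1-s)^2/t$ we get $f_t'=-\frac14(1-b^2)^2$. Thus $|f_t'|+|H_t|=(1+|b|^4)/2\le1$. If $|1-z|=t$, then $|s|\ge1/2$. Finally, $b(1)=-1$, and $b(z)\to1$ as $t\to0$ for $z\neq1$. ∎

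### Proof of (a)

We adapt the telescoping products used to construct interpolating sequences in uniform algebras.

Choose $y_n\in B_Y$ and norm-one functionals $x_n^*$ such that $x_n=\phi(y_n)$ satisfies $x_n^*(x_n)\to1$. All limits below are along a fixed free ultrafilter. Put
$$g(r)=\lim_nx_n^*(\phi(ry_n))\quad(0\le r\le1),\qquad\zeta=\lim_n\lim_lx_n^*(x_l).$$
The function $g$ is Lipschitz and $g(1)=1$. The Schwarz lemma gives $|g(r)|\le r$.

Starting with $v_0=1$, we construct holomorphic Lipschitz functions $v_j,F_j$ on $B_X$ such that
$$\lim_l|v_j(x_l)|>\tfrac12,\qquad L(F_j\circ\phi)\ge\tfrac1{12},\qquad\|dF_j(x)\|+|v_j(x)|\le|v_{j-1}(x)|+2^{-j}.\tag{6.1}$$

Given $v=v_{j-1}$, let $\kappa=\lim_l|v(x_l)|>1/2$. Choose $t$ so small that
$$2tL(v)\le2^{-j},\qquad\kappa-tL(v)L(\phi)>\tfrac12,\qquad\kappa|H_t(\zeta)|>\tfrac12.$$
Choose $r\in(0,1)$ with $|1-g(r)|=t$. Then $1-r\le t$. Consider
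$$F^{(n)}=v\cdot(f_t\circ x_n^*),\qquad v^{(n)}=v\cdot(H_t\circ x_n^*).$$
These satisfy
$$\lim_n|F^{(n)}(\phi(ry_n))-F^{(n)}(\phi(y_n))|=|f_t(g(r))|\,\lim_n|v(\phi(ry_n))|>t/12,$$
$$\lim_n\lim_l|v^{(n)}(x_l)|=\kappa|H_t(\zeta)|>1/2.$$
Since $\|ry_n-y_n\|\le t$, the first two conditions of (6.1) hold for $F_j=F^{(n)}$ and $v_j=v^{(n)}$ with a suitable $n$. The third follows from the product rule and Lemma 4.

Summing (6.1) gives $\sum_j\|dF_j(x)\|\le2$ on $B_X$. For $a\in\ell_\infty$, the series
$$Ua=\sum_ja_j(F_j-F_j(0))$$
therefore converges pointwise, and its partial sums have Lipschitz constant at most $2\|a\|$. It defines a bounded operator $U:\ell_\infty\to\mathcal HL_0(B_X)$ with $\|C_\phi Ue_j\|\ge1/12$. Rosenthal's theorem, applied to $C_\phi U$, finishes the proof. ∎

### Proof of (b)

If $\|\phi\|_\infty=1$, then (a) and the injectivity of $\ell_\infty$ show that the identity of $\ell_\infty$ factors through $C_\phi$. Together with the ideal property, this proves necessity.

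Conversely, let $\rho=\|\phi\|_\infty<1$. The Taylor projections $\Pi_m$ are weighted averages of rotations and have norm at most $1$ on $\mathcal HL_0(B_X)$. By homogeneity,
$$\|d(\Pi_mf)(x)\|\le\|x\|^{m-1}L(f).$$
Hence $\|C_\phi\Pi_m\|\le\rho^{m-1}L(\phi)$, and $C_\phi=\sum_mC_\phi\Pi_m$ in operator norm. This proves sufficiency.

For the last assertion, let $\Sigma_m\subset X^{\widehat\otimes m}$ be the closed subspace of symmetric tensors. Its dual is isomorphic to $\mathcal P(^mX)$, and the chain rule gives
$$L(P\circ\phi)=m\sup_{u\in K_m}|\langle\check P,u\rangle|.$$
So $C_\phi|_{\mathcal P(^mX)}$ is weakly compact exactly when the restriction map $\Sigma_m^*\to\ell_\infty(K_m)$ is. This map is the adjoint of the natural map $\ell_1(K_m)\to\Sigma_m$. By the theorems of Gantmacher and Krein, it is weakly compact exactly when $K_m$ is relatively weakly compact. ∎

### Proof of (c)

Necessity follows from (b). Suppose $K_1$ is relatively weakly compact. Since $\phi(y)=\int_0^1d\phi(ty)y\,dt$, the set $\phi(B_Y)\subset\overline{\operatorname{co}}\,K_1$ is also relatively weakly compact.

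On a Dunford–Pettis space every scalar polynomial is weakly sequentially continuous [Ry2]. By polarization, so is every symmetric multilinear form. The Eberlein–Šmulian theorem now shows that every $K_m$ is relatively weakly compact. Apply (b). ∎

### Proof of (d)

**Lemma 5.** If $K=\overline{\phi(B_Y)}$ is a compact subset of $B_X$ and $X^*$ contains no copy of $c_0$, then $C_\phi$ fixes no copy of $c_0$.

*Proof.* Let $U:c_0\to\mathcal HL_0(B_X)$ be bounded, and put $f_n=Ue_n$. For each $x\in B_X$, the series $\sum_ndf_n(x)$ is weakly unconditionally Cauchy in $X^*$. By the Bessaga–Pełczyński theorem it converges, so $\|df_n(x)\|\to0$.

The maps $df_n$ are uniformly bounded and holomorphic, hence equicontinuous. The convergence is therefore uniform on $K$. Thus $L(f_n\circ\phi)\le L(\phi)\sup_K\|df_n\|\to0$. ∎

The next lemma adapts an argument of Farmer and Johnson [FJ].

**Lemma 6.** If $X$ has nontrivial type and $K=\phi(B_Y)$ is not relatively compact, then $C_\phi$ fixes a copy of $\ell_\infty$.

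*Proof.* The dual $X^*$ has some type $p>1$, so it contains no copy of $\ell_1$. By Schauder's theorem, the restriction map $X^*\to\ell_\infty(K)$ is not compact. Using Rosenthal's $\ell_1$ theorem and taking differences, we obtain a weakly null sequence $(x_n^*)$ with $\sup_K|x_n^*|\ge\varepsilon>0$.

By Elton's theorem [E], a seminormalized weakly null sequence has a subsequence that is unconditional for constant coefficients. So we may assume that
$$\Big\|\sum_{n\in S}x_n^*\Big\|\le C\Big\|\sum_{n\in S}\pm x_n^*\Big\|$$
for all finite $S$ and all signs. Averaging over the signs gives $\|\sum_{n\in S}x_n^*\|\le C'|S|^{1/p}$.

It follows that $\sum_{n\in S}|x_n^*(x)|\le4C'|S|^{1/p}$ for $x\in B_X$. The $k$th largest of the numbers $|x_n^*(x)|$ is thus at most $4C'k^{1/p-1}$. For an integer $m>p/(p-1)$, the map
$$U:\ell_\infty\to\mathcal P(^mX)\subset\mathcal HL_0(B_X),\qquad Ua=\sum_na_n(x_n^*)^m,$$
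is therefore bounded. Since $\|C_\phi Ue_n\|\ge\varepsilon^m$, Rosenthal's theorem applies. ∎

If $X$ has nontrivial type, then $X^*$ contains no copy of $c_0$. The first assertion of (d) follows from (a) and Lemmas 5 and 6.

A weakly compact operator fixes no copy of $\ell_\infty$, so necessity in the second assertion follows from the first and from (b). Conversely, suppose that $\phi(B_Y)$ is relatively compact and $K_1$ is relatively weakly compact. The tensor product of norm-convergent sequences with one weakly convergent sequence converges weakly. Hence every $K_m$ is relatively weakly compact, and (b) applies. This sufficiency is also [DGGP, Proposition 4.3(b)]. ∎

**Example 7.** *There is a symbol for which $\widehat\phi$ fixes a copy of $\ell_1$, but fixes no copy of $\ell_1$ with complemented image.*

Let $J:\mathcal G_0(\mathbb D)\to X=C[0,1]$ be a linear isometric embedding, and put $\phi=\frac12J\circ\delta:\mathbb D\to B_X$. Since $R_1\widehat\phi=J/2$, the operator $\widehat\phi$ is an isomorphic embedding. Its domain contains $\ell_1$ by the Bessaga–Pełczyński theorem, because the dual $\mathcal HL_0(\mathbb D)$ contains $\ell_\infty$.

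On the other hand, $\overline{\phi(\mathbb D)}$ is a compact subset of $B_X$, and $C[0,1]^*$ contains no copy of $c_0$. By Lemma 5, $C_\phi$ fixes no copy of $\ell_\infty$. So the identity of $\ell_1$ does not factor through $\widehat\phi$.

## References

[ACG] R. Aron, B. Cole, T. Gamelin, *Weak-star continuous analytic functions*, Canad. J. Math. 47 (1995).

[BLP] F. Bayart, M. Lemay, C. Petitjean, *Compactness and weak compactness of linearized holomorphic-Lipschitz maps*, arXiv:2610.26047.

[B] J. Bourgain, *A counterexample to a complementation problem*, Compositio Math. 43 (1981).

[C] D. Carando, *A characterization of composition operators on algebras of analytic functions*, Proc. Edinb. Math. Soc. 51 (2008).

[D] A. M. Davie, *The approximation problem for Banach spaces*, Bull. London Math. Soc. 5 (1973).

[DGGP] V. Dimant, L. C. García-Lirola, J. Guerrero-Viu, A. Procházka, *Composition operators for holomorphic Lipschitz functions*, arXiv:2605.21279.

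[E] J. Elton, *Weakly null normalized sequences in Banach spaces*, Ph.D. thesis, Yale University, 1978.

[FJ] J. Farmer, W. B. Johnson, *Polynomial Schur and polynomial Dunford–Pettis properties*, Contemp. Math. 144 (1993).

[I] J. M. Isidro, *Characterization of the spectrum of some topological algebras of holomorphic functions*, in Advances in Holomorphy, North-Holland, 1979, 407–416.

[Q] *Approximation properties of Banach space pairs and quotients of $\ell_p$*, arXiv:2611.40430.

[Ro] H. P. Rosenthal, *On relatively disjoint families of measures, with some applications to Banach space theory*, Studia Math. 37 (1970).

[Ry] R. A. Ryan, *Introduction to Tensor Products of Banach Spaces*, Springer, 2002.

[Ry2] R. A. Ryan, *Dunford–Pettis properties*, Bull. Acad. Polon. Sci. Sér. Sci. Math. 27 (1979).
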